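\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cten}{\mathbin{\widehat{\otimes}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fU}{\mathfrak{U}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}

\title{Projectivity of Banach modules is not a local property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the theorem of Raynaud and Gruson on the local nature of projectivity
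fails for Banach modules in rigid analytic geometry. Every affinoid space of positive
dimension carries a Banach module of countable type which satisfies Tate acyclicity
and is free on the members of a finite affinoid covering, but is not projective, that
is, does not have Buzzard's property (Pr). On the unit disc there is such a module
with a flat formal model and with zero dual. We determine the coverings for which
locality fails: they are exactly those whose interiors do not cover the Berkovich
space. Finally, we prove that projectivity descends along all extensions of the
ground field if and only if that field is spherically complete.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a complete non-archimedean field, $A$ an affinoid $K$-algebra, and
$X=\M(A)$ its Berkovich spectrum. A Banach $A$-module is \emph{projective}, or has
\emph{property (Pr)}, if it is a direct summand of an orthonormalizable one. These are
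the modules to which the spectral theory of Coleman \cite{Col} and Buzzard \cite{Buz}
applies, so a construction of eigenvarieties by their method has to verify that
certain modules of sections are projective.

Such modules usually come from sheaves which are only known to be projective on the
members of an admissible covering. These sheaves were introduced by Andreatta, Iovita
and Pilloni \cite[Appendix]{AIP} under the name of projective Banach sheaves. They are
called locally projective by Boxer and Pilloni \cite[Section 2]{BP}, and they also
appear in \cite[Appendix A]{DRW}. This leads to the following question. For an
affinoid domain $U\subseteq X$ with algebra $A_U$, put $M_U=M\cten_A A_U$. If
$X=U_1\cup\dots\cup U_m$ and each $M_{U_i}$ is projective, is the Banach module $M$
projective?

The answer is positive in the neighbouring settings. For arbitrary modules over a
commutative ring, projectivity is Zariski local, and even fpqc local, by a theorem of
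Raynaud and Gruson \cite{RG}. Drinfeld's definition of an infinite-dimensional vector
bundle \cite{Dr} rests on this fact. For finitely generated modules over $A$,
locality follows from Kiehl's theorem \cite{Ki}, and more general descent theorems in
finite rank were proved in \cite{Dr,KL,Ma}. In infinite rank, \cite{AIP} and
\cite{BP} work with formal models. If $M$ has a single lattice whose reductions are
locally projective, then the theorem of Raynaud and Gruson applies to these reductions.

It is also known that Kiehl's theorem does not extend to general sheaves of infinite
rank; see Gabber's example in \cite[Section 2.1]{Con}, and \cite[Remark 2.3.7]{Di}. In
those examples the sheaf is not the one associated to its global sections, so they do
not answer the question above, and we know of no answer in the literature. To separate
the two issues, we call $M$ \emph{acyclic} if $U\mapsto M_U$ satisfies the conclusion
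of Tate's acyclicity theorem (see Section \ref{prelim} for the terminology). All
projective modules are acyclic. Our main result answers the question in the negative,
even for acyclic modules:

\begin{theorem}\label{main}
Let $U_1,\dots,U_m$ be affinoid domains which cover $X=\M(A)$, but whose topological
interiors do not cover $X$. Then there is an acyclic Banach $A$-module $M$ of countable
type which is not projective, although $M_{U_i}\cong c_0(\N,A_{U_i})$ for each $i$.
If $A$ is an integral domain, then moreover $\Hom_A(M,A)=0$.
\end{theorem}

The simplest instance comes from a Zariski covering of the affine line over the residue
field. In this case the module is explicit, and it has a flat formal model. Here and
below, $t\in K$ is a fixed element with $0<|t|<1$.

\begin{theorem}\label{disc}
Let $A=K\langle T\rangle$ and $U_i=\{|T-i|=1\}$ for $i=0,1$. There is an acyclic Banach
$A$-module $M$ of countable type such that $M_{U_i}\cong c_0(\N,A_{U_i})$ for $i=0,1$,
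and $\Hom_A(M,A)=0$. Moreover, $M$ has an open bounded $A^\circ$-submodule $M^\circ$
such that $M^\circ/t^nM^\circ$ is flat over $A^\circ/t^nA^\circ$ for all $n\geq 1$.
\end{theorem}

The hypothesis of Theorem \ref{main} cannot be weakened. When the interiors do cover
$X$, the classical patching method of Cartan and Kiehl works in any rank. So we obtain
a complete description of the coverings along which projectivity descends:

\begin{corollary}\label{criterion}
Let $U_1,\dots,U_m$ be affinoid domains which cover $X=\M(A)$. The following conditions
are equivalent:
\begin{enumerate}
\item The topological interiors of the $U_i$ cover $X$.
\item Every sheaf of Banach modules which is projective on each $U_i$ is projective
on $X$.
\item Every acyclic Banach $A$-module $M$ such that each $M_{U_i}$ is projective is
itself projective.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{dimzero}
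Projectivity of acyclic Banach $A$-modules descends along all finite affinoid coverings
of $X$ if and only if $\dim A=0$.
\end{corollary}

The other descent problem that occurs constantly in rigid geometry concerns extensions
of the ground field. The same construction settles it:

\begin{theorem}\label{field}
If $K$ is spherically complete, then projectivity of Banach modules descends along
$A\to A\cten_K L$ for each Banach $K$-algebra $A$ and each complete valued extension
$L$ of $K$. If $K$ is not spherically complete (for example, if $K=\mathbb C_p$) and
$L$ is a spherically complete extension of $K$, then there is a Banach space $M$ over
$K$ such that $\Hom_K(M,K)=0$ and $M\cten_K L\cong c_0(I,L)$ for a non-empty set $I$.
\end{theorem}

Our construction adapts a method of Eklof and Shelah \cite{ES}, which was used by
Estrada, Guil Asensio, Prest and Trlifaj \cite[Section 5]{EGPT} for flat Mittag-Leffler
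groups. There, pushouts are iterated so that the image of any non-zero homomorphism is
forced to grow. Here it is the norm of a functional that is forced to grow, and all the
pushouts split, with a uniform bound, after the given base change.

\section{Notation and Preliminaries}\label{prelim}

The absolute value of $K$ is non-trivial, $K^\circ$ is its valuation ring and
$\widetilde K$ its residue field. Banach algebras are commutative $K$-algebras with
unit. Morphisms of Banach modules are bounded linear maps, and $\Hom$ refers to these.
Affinoid algebras and affinoid domains are strictly $K$-affinoid, that is, they are
those of \cite{BGR}. Points and topology are those of \cite{Ber}, and $\mathcal H(x)$
denotes the completed residue field of a point $x$.

For a set $I$ and a Banach module $N$, we write $\ell_\infty(I,N)$ for the module of
bounded families in $N$ indexed by $I$, and $c_0(I,N)$ for the submodule of the
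families tending to zero. The standard basis of $c_0(I,A)$ is denoted by $(e_i)_{i\in I}$.

\begin{definition}
Let $A$ be a Banach algebra. A Banach $A$-module is \emph{free} if it is isomorphic to
some $c_0(I,A)$, \emph{projective} if it is a direct summand of a free one, and \emph{of
countable type} if it is a quotient of $c_0(\N,A)$.
\end{definition}

We have $\Hom_A(c_0(I,A),N)=\ell_\infty(I,N)$. By the open mapping theorem, the functors
$c_0(I,-)$ and $\ell_\infty(I,-)$ preserve exact sequences of Banach spaces. Each Banach
module $M$ is a quotient of a free one, and $M$ is projective if and only if all
surjections onto $M$ split. If $B$ is a Banach $A$-algebra, then the functor
$-\cten_A B$ sends $c_0(I,A)$ to $c_0(I,B)$. It preserves surjections and cokernels,
where the cokernel is the quotient by the closure of the image.

Now let $X=\M(A)$ be affinoid. For a Banach $A$-module $M$, we denote by $\underline M$
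the presheaf $V\mapsto M_V$ on the affinoid domains of $X$.

\begin{definition}
The module $M$ is \emph{acyclic} if the augmented \v Cech complex of $\underline M$ is
exact for each finite affinoid covering of each affinoid domain of $X$.
\end{definition}

Tate's theorem \cite[8.2.1/1]{BGR} says that $A$ is acyclic. Applying the functors $c_0$
and $\ell_\infty$, and passing to direct summands, we get:

\begin{lemma}\label{tate}
Projective Banach $A$-modules are acyclic. If $F$ and $F'$ are free and $X$ is the union
of two affinoid domains $V$ and $V'$, then each morphism $F_{V\cap V'}\to F'_{V\cap V'}$
is the sum of the restrictions of a morphism $F_V\to F'_V$ and a morphism
$F_{V'}\to F'_{V'}$.
\end{lemma}

\begin{definition}
A \emph{sheaf of Banach modules} $\F$ on $X$ assigns a Banach $A_V$-module $\F(V)$ to
each affinoid domain $V$, has bounded restriction maps compatible with the module
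structures, and satisfies the sheaf axiom for finite coverings. It is \emph{projective
on} an affinoid domain $U$ if $\F|_U\cong\underline P$ for a projective Banach
$A_U$-module $P$.
\end{definition}

The morphisms $\underline P\to\F|_U$ correspond to the morphisms $P\to\F(U)$. Morphisms
of sheaves of Banach modules can be glued along finite coverings, since the resulting
maps are bounded by the open mapping theorem.

Finally, we collect the standard facts on reductions that we will use. Let $C$ be an
affinoid algebra, $C^\circ$ its subring of power-bounded elements, and $\widetilde C$
the quotient of $C^\circ$ by the ideal of topologically nilpotent elements.

\begin{enumerate}
\item[(R1)] $C^\circ$ is the unit ball of the supremum seminorm, and each value of this
seminorm has a power in $|K|$. If $K\langle Y_1,\dots,Y_n\rangle\to C$ is surjective,
then $C^\circ$ is integral over the image of $K^\circ\langle Y_1,\dots,Y_n\rangle$. The
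$\widetilde K$-algebra $\widetilde C$ is finitely generated, of dimension $\dim C$. See
\cite[6.2.1, 6.2.3, 6.3.4]{BGR}.
\item[(R2)] The reduction map $\M(C)\to\Spec\widetilde C$ is surjective. Each minimal
prime has a unique preimage, and the supremum seminorm is the maximum over these
finitely many points, the \emph{Shilov points}. See \cite[Proposition 2.4.4]{Ber}.
\item[(R3)] Given a finite affinoid covering $(U_i)$ of $X$, there are a quasi-compact
admissible formal $K^\circ$-scheme $\fX$ with generic fibre $X$ and an open covering
$(\fU_i)$ of $\fX$ with generic fibres $U_i$. See \cite[Section 4]{BL}.
\item[(R4)] For such a model $\fX$ there is a surjective reduction map
$\pi:X\to\fX_s$ onto the special fibre. The preimage of an open subset is its generic
fibre, which is compact. The preimage of an affine open subset $\Spf C_0$ is an affinoid
domain $\M(C)$ with $C=C_0[1/t]$, and on this domain $\pi$ is the composition
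$\M(C)\to\Spec\widetilde C\to\Spec(C_0\otimes_{K^\circ}\widetilde K)$. See
\cite[Section 1]{Ber2}; surjectivity follows from (R1) and (R2).
\end{enumerate}

\section{Banach Modules with Few Functionals}\label{construction}

All our examples come from one construction. We start with some elements of an
$A$-algebra $B$, among them $1$, and some linear relations between them. To each
generator of the module we attach a copy of these elements, with the given generator in
the role of $1$. The relations are imposed only up to a small multiple of a new
generator, and the process is then repeated with all the new generators.

\begin{notation}\label{data}
Let $A$ be a Banach algebra, $B$ a Banach $A$-algebra, and $A_0\subseteq A$,
$B_0\subseteq B$ bounded subrings. Let $(b_j)_{j\in J}$ be a family in $B_0$, with a
distinguished index $0\in J$ such that $b_0=1$. Let $R$ be a set of \emph{relations},
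that is, of finitely supported families $\rho=(\rho_j)_{j\in J}$ in $A_0$ such that
$\sum_j\rho_jb_j=0$. Let $k\geq1$ be an integer.

We denote by $W$ the set of all finite words in the alphabet
$(J\setminus\{0\})\sqcup R$, and we put $w0=w$ for $w\in W$. Let $W'$ be the set of the
words which do not end in a letter from $R$; it contains the empty word. We define $M$
as the cokernel of the morphism
$$d:c_0(W\times R,A)\to c_0(W,A),\qquad
d(e_{w,\rho})=t^ke_{w\rho}-\sum_{j\in J}\rho_je_{wj}.$$
\end{notation}

If $J$ and $R$ are countable, then $M$ is of countable type. A morphism $M\to A$ is the
same as a bounded family $(\gamma_w)_{w\in W}$ in $A$ such that
\begin{equation}\label{functional}
\sum_{j\in J}\rho_j\gamma_{wj}=t^k\gamma_{w\rho}\qquad(w\in W,\ \rho\in R).
\end{equation}

\begin{lemma}\label{split}
The morphism $d_B=d\cten_A B$ is a split monomorphism, and
$M\cten_A B\cong c_0(W',B)$.
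\end{lemma}

\begin{proof}
Define an endomorphism $u$ of $c_0(W,B)$ by $u(e_{wj})=e_{wj}-b_je_w$ for
$j\in J\setminus\{0\}$, and $u(e_v)=e_v$ if $v$ is empty or ends in a letter from $R$.
Each word is uniquely of the form $vj_1\dots j_n$ with such a $v$, with $n\geq0$, and
with $j_1,\dots,j_n\in J\setminus\{0\}$. Put
$$u'(e_{vj_1\dots j_n})=\sum_{l=0}^n b_{j_{l+1}}\cdots b_{j_n}\,e_{vj_1\dots j_l}.$$
All coefficients lie in $B_0$, so $u'$ is a bounded endomorphism. It satisfies
$u'(e_{wj})=e_{wj}+b_ju'(e_w)$ for $j\neq0$. This gives $u'u=1$, and $uu'=1$ follows by
induction on the length of words.

Since $\sum_{j\neq0}\rho_jb_j=-\rho_0$ for $\rho\in R$, we have
$$u^{-1}d_B(e_{w,\rho})=t^ke_{w\rho}-\sum_{j\neq0}\rho_je_{wj}.$$
The last sum lies in $c_0(W',B)$. So the composition of $u^{-1}d_B$ with the projection
onto $c_0(W\setminus W',B)$ is the isomorphism $e_{w,\rho}\mapsto t^ke_{w\rho}$. Hence
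$u^{-1}d_B$ is a split monomorphism, and $c_0(W',B)$ is a complement of its image.
\end{proof}

\begin{lemma}\label{acyclic}
Assume that $X=\M(A)$ is affinoid and that $B=\prod_iA_{U_i}$ for a finite affinoid
covering $(U_i)$ of $X$. Then $M$ is acyclic, and $M_{U_i}\cong c_0(W',A_{U_i})$ for
each $i$.
\end{lemma}

\begin{proof}
The second claim follows from Lemma \ref{split}. Let $F_1$ and $F_0$ be the source and
the target of $d$. Let $V$ be an affinoid domain and $B'=\prod_iA_{V\cap U_i}$. By
Tate's theorem, $A_V\to B'$ is a closed embedding, and hence so is
$(F_1)_V\to F_1\cten_AB'$. Since $B'$ is a $B$-algebra, $d\cten_AB'$ is a split
monomorphism. The composition of these two closed embeddings factors through $d_V$, so
$d_V$ is a closed embedding as well. Therefore the sequence
$$0\to(F_1)_V\to(F_0)_V\to M_V\to0$$
is exact for each $V$. For any finite covering we get a short exact sequence of augmented
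\v Cech complexes. The first two are exact by Lemma \ref{tate}, and so is the third.
\end{proof}

We can already treat the unit disc.

\begin{proof}[The proof of Theorem \ref{disc}]
We give $A=K\langle T\rangle$ the Gauss norm, and take $B=A_{U_0}\times A_{U_1}$,
$A_0=A^\circ$, $B_0=B^\circ$ and $k=1$. Besides $b_0=1$, the family consists of the
elements
$$b_{(0,n)}=(T^{-n},0),\qquad b_{(1,n)}=(0,(T-1)^{-n})\qquad(n\geq0),$$
and $R$ consists of the relations
\begin{equation}\label{rels}
b_0-b_{(0,0)}-b_{(1,0)}=0,\qquad b_{(i,n)}-(T-i)\,b_{(i,n+1)}=0\quad(i=0,1,\ n\geq0).
\end{equation}
The module $M$ is of countable type. By Lemma \ref{acyclic} it is acyclic, and
$M_{U_i}\cong c_0(\N,A_{U_i})$.

Let $(\gamma_w)$ be a bounded family satisfying (\ref{functional}), and put
$\mu=\sup_w\|\gamma_w\|$. The second group of relations gives
$$\|\gamma_{w(i,0)}-(T-i)^n\gamma_{w(i,n)}\|\leq|t|\mu$$
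for all $n$. So the first $n$ coefficients in the expansion of $\gamma_{w(i,0)}$ in
powers of $T-i$ have absolute value at most $|t|\mu$. As $n$ is arbitrary,
$\|\gamma_{w(i,0)}\|\leq|t|\mu$. The first relation now gives $\|\gamma_w\|\leq|t|\mu$
for all $w$. Thus $\mu=0$, and $\Hom_A(M,A)=0$.

Let $M^\circ$ be the algebraic cokernel of
$d^\circ:c_0(W\times R,A^\circ)\to c_0(W,A^\circ)$. We claim that the induced map
$d_Q:Q^{(W\times R)}\to Q^{(W)}$ is injective for each $A^\circ$-module $Q$ annihilated
by a power of $t$. Filtering $Q$ by the submodules $t^lQ$, we may assume that $tQ=0$.
Consider a non-zero element of the kernel, and let $w$ be a word of maximal length that
occurs in its support. Let $q$ and $q_{i,n}$ be its components at the pairs $(w,\rho)$,
where $\rho$ runs through the relations (\ref{rels}). By the maximality of $w$, the
vanishing of the components of the image at the words $w(i,n)$ means that $q_{i,0}=q$
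and $q_{i,n+1}=(T-i)q_{i,n}$. Almost all $q_{i,n}$ are zero, so $q$ is annihilated by
powers of both $T$ and $T-1$. Hence $q=0$ and all $q_{i,n}=0$, which contradicts the
choice of $w$. This proves the claim.

The case $Q=A^\circ/tA^\circ$ shows that $M^\circ$ has no $t$-torsion. Since $d$ has
closed image, $M=M^\circ[1/t]$, and $M^\circ$ is an open bounded submodule of $M$.
Finally, $M^\circ/t^nM^\circ$ is the cokernel of a pure monomorphism of free
$A^\circ/t^nA^\circ$-modules, so it is flat.
\end{proof}

\begin{remark}
If $K=\kappa((t))$ for a field $\kappa$, then $A=\kappa[T]((t))$ and
$A_{U_i}=\kappa[T,(T-i)^{-1}]((t))$. Drinfeld proved that finitely generated projective
$S((t))$-modules satisfy fpqc descent in the ring $S$ (see \cite[Section 3]{Dr} and
\cite{Ma}). By Theorem \ref{disc}, this fails for projective Banach modules of countable
type, already for a Zariski covering of the affine line.

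Passing to perfectoid spaces does not help either. If $K$ is perfectoid, then
$A'=K\langle T^{1/p^\infty}\rangle$ is a free Banach $A$-module. So
$\Hom_{A'}(M\cten_AA',A')=\Hom_A(M,A')=0$, while $M\cten_AA'$ is free of infinite rank
on the preimages of $U_0$ and $U_1$.
\end{remark}

\section{Coverings Along Which Descent Fails}\label{failure}

In this section we prove Theorem \ref{main}. For a general covering we have to find
substitutes for the Gauss norm, for the functions $(T-i)^{-1}$, and for the relations
(\ref{rels}). The first two will be read off from a formal model.

\begin{notation}\label{model}
Let $U_1,\dots,U_m$ be affinoid domains covering $X=\M(A)$. Let $\fX$, $\fU_i$ and $\pi$
be as in (R3) and (R4). We call an irreducible component of $\fX_s$ \emph{bad} if it is
contained in none of the $\fU_i$.
\end{notation}

\begin{lemma}\label{badexists}
If the interiors of the $U_i$ do not cover $X$, then there is a bad component.
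\end{lemma}

\begin{proof}
By (R4), preimages of closed sets under $\pi$ are open. So the sets $\pi^{-1}(Z)$, where
$Z$ runs through the irreducible components of $\fX_s$, form an open covering of $X$.
If $Z\subseteq\fU_i$, then $\pi^{-1}(Z)$ lies in the interior of $U_i$.
\end{proof}

The next lemma says that over a bad component each $U_i$ carries a function whose powers
cannot be followed by a bounded sequence of global functions.

\begin{lemma}\label{point}
Let $Z$ be a bad component, and let $x\in X$ be a point such that $\pi(x)$ is the
generic point of $Z$.
\begin{enumerate}
\item For each $i$ with $x\in U_i$ there is $h_i\in A_{U_i}^\circ$ such that no bounded
sequence $(a_n)_{n\geq0}$ in $A$ satisfies
\begin{equation}\label{follow}
|a_n(x)-h_i(x)^na_0(x)|<|a_0(x)|\quad\text{for all }n\geq0.
\end{equation}
\item If $A$ is an integral domain, then $a(x)\neq0$ for each non-zero $a\in A$.
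\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i$ with $x\in U_i$. Choose a point $z\in Z\setminus\fU_i$ and an affine open
neighbourhood $\Spf C_0$ of $z$ in $\fX$, with generic fibre $V=\M(C)$. This
neighbourhood contains the generic point of $Z$, so $x\in V$. For a function $f$ with
$|f(x)|\leq1$, we denote by $\chi(f)$ the class of $f(x)$ in the residue field of
$\mathcal H(x)$. Then $\Lambda=\chi(C_0)$ is the coordinate ring of the integral affine
scheme $Z\cap\Spf C_0$.

By (R1), $\widetilde C$ is integral over $C_0\otimes\widetilde K$. The reduction of $x$
in $\Spec\widetilde C$ lies over a minimal prime, so it is itself minimal. Thus $x$ is a
Shilov point of $V$. Choose $g\in C^\circ$ whose reduction lies in all the other minimal
primes of $\widetilde C$, but not in this one. Then $|g(x)|=1$, and $|g|<1$ at the other
Shilov points.

(1) We claim that there is $h\in A_{U_i}^\circ$ such that $\chi(h)$ is not integral over
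$\Lambda$. Assume the contrary. The algebra $D=A_{U_i}\cten_AC$ of $U_i\cap V$ is a
quotient of a Tate algebra whose variables are sent to elements coming from
$A_{U_i}^\circ$ or from $C_0$. By (R1), $\chi(D^\circ)$ is then integral over its
subring $\Lambda$. So there is a prime of $\chi(D^\circ)$, and hence of $\widetilde D$,
lying over $z$. By (R2), it is the reduction of a point $y\in U_i\cap V$. Then
$z=\pi(y)\in\fU_i$, a contradiction. This proves the claim. Note that $|h(x)|=1$,
because $\chi(h)\neq0$.

Put $h_i=h$, and suppose that a bounded sequence $(a_n)$ satisfies (\ref{follow}). Then
$|a_n(x)|=|a_0(x)|>0$ for all $n$. Since the sequence is bounded, there is $N$ such that
$|g^Na_n|\leq|a_0(x)|$ at all the other Shilov points of $V$, for all $n$. By (R2), each
$g^Na_n$ has supremum seminorm $|a_0(x)|$ on $V$. By (R1), there are $l\geq1$ and
$\lambda\in K$ with $|\lambda|=|a_0(x)|^l$, and the elements
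$c_n=\lambda^{-1}(g^Na_n)^l$ lie in $C^\circ$. By (\ref{follow}),
$$\chi(c_n)=\chi(c_0)\,\chi(h)^{ln}\qquad\text{and}\qquad\chi(c_0)\neq0.$$
So all powers of $\chi(h)^l$ lie in the cyclic module $\chi(c_0)^{-1}\chi(C^\circ)$ over
the noetherian ring $\chi(C^\circ)$. It follows that $\chi(h)$ is integral over
$\chi(C^\circ)$, and hence over $\Lambda$. This contradicts the choice of $h$.

(2) Assume that $a(x)=0$. By (R2), the supremum seminorm of $g^na$ on $V$ tends to zero.
So $a$ vanishes at all points of the non-empty affinoid domain
$V'=\{y\in V\mid|g(y)|=1\}$, and therefore $a$ is nilpotent in $A_{V'}\neq0$. But
$A_{V'}$ is flat over $A$ by \cite[7.3.2/6]{BGR}, so each non-zero element of the domain
$A$ acts injectively on it. Hence $a=0$.
\end{proof}

We are ready for the main step.

\begin{theorem}\label{bad}
In the setting of Notation \ref{model}, assume that there is a bad component. Then there
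is an acyclic Banach $A$-module $M$ of countable type which is not projective, and which
satisfies $M_{U_i}\cong c_0(\N,A_{U_i})$ for each $i$. If $A$ is an integral domain, then
$\Hom_A(M,A)=0$.
\end{theorem}

\begin{proof}
Since $\pi$ is surjective, we can take $x$ and the $h_i$ as in Lemma \ref{point}. Put
$H=\mathcal H(x)$ and $B=\prod_iA_{U_i}$. Let $\varepsilon_i\in B$ be the unit of the
$i$th factor, and regard $h_i$ as an element of $\varepsilon_iB$. Choose an open bounded
subring $A_0\subseteq A$ containing $K^\circ$. Choose an open bounded subring
$B_0\subseteq B$ containing the image of $A_0$ and the finitely many power-bounded
elements $\varepsilon_i$ and $h_i$. Evaluation at $x$ maps $A_0$ into $H^\circ$.

\smallskip
(I) \emph{The choice of $k$.} Consider the ring $\Omega=B_0\otimes_{A_0}H^\circ$. We have
$\Omega[1/t]=B\otimes_AH$, and the images of the $t^n\Omega$ form a basis of
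neighbourhoods of zero for the tensor product seminorm. So if $\xi\in\Omega$ maps to
zero in $B\cten_AH$, then there is $\xi'\in\Omega$ such that $\xi-t\xi'$ is annihilated
by a power of $t$. Hence
\begin{equation}\label{divisible}
t^{k-1}\xi\in t^k\Omega
\end{equation}
for all sufficiently large $k$.

If $x\notin U_i$, then the Banach algebra $A_{U_i}\cten_AH$ has empty spectrum, so it is
zero by \cite[Theorem 1.2.1]{Ber}. If $x\in U_i$, then evaluation at $x$ identifies it
with $H$, because $A_{U_i}\cten_AA_{U_i}=A_{U_i}$. So we can fix $k\geq1$ such that
(\ref{divisible}) holds for the finitely many elements $\varepsilon_i\otimes1$
($x\notin U_i$) and $h_i\otimes1-\varepsilon_i\otimes h_i(x)$ ($x\in U_i$). The elements
satisfying (\ref{divisible}) form an ideal of $\Omega$. Therefore (\ref{divisible})
holds, with the same $k$, for all the elements
\begin{equation}\label{list}
\varepsilon_i\otimes1\quad(x\notin U_i),\qquad
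h_i^n\otimes1-\varepsilon_i\otimes h_i(x)^n\quad(x\in U_i,\ n\geq1).
\end{equation}

\smallskip
(II) \emph{The choice of $J$ and $R$.} We start with the elements $b_0=1$,
$b_{(i,0)}=\varepsilon_i$ for all $i$, and $b_{(i,n)}=h_i^n$ for $x\in U_i$ and $n\geq1$,
and with the relation $b_0-\sum_ib_{(i,0)}=0$. For each of the countably many elements
(\ref{list}), condition (\ref{divisible}) is witnessed by an equation in
$B_0\otimes_{A_0}H^\circ$. Tensor products commute with direct limits, so such an
equation involves only finitely many elements of $B_0$, and follows from finitely many
$A_0$-linear relations between them. Adding all these elements and relations, we obtain
a countably infinite family $(b_j)_{j\in J}$ and a countable set $R$ with the following
property.

Let $(\delta_j)$ be the standard basis of $\Phi=(H^\circ)^{(J)}$, and let $\Psi$ be the
submodule generated by the elements $\sum_j\rho_j(x)\delta_j$ with $\rho\in R$. Then
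\begin{equation}\label{divisible2}
t^{k-1}\xi\in t^k\Phi+\Psi
\end{equation}
for $\xi=\delta_{(i,0)}$ if $x\notin U_i$, and for
$\xi=\delta_{(i,n)}-h_i(x)^n\delta_{(i,0)}$ if $x\in U_i$ and $n\geq0$.

Let $M$ be the module attached to these data in Notation \ref{data}. It is of countable
type. By Lemma \ref{acyclic} it is acyclic, and $M_{U_i}\cong c_0(\N,A_{U_i})$.

\smallskip
(III) \emph{All functionals vanish at $x$.} Let $(\gamma_w)$ be a bounded family in $A$
satisfying (\ref{functional}), and put $\mu=\sup_w|\gamma_w(x)|$. Assume that $\mu>0$,
and choose $w$ with $|\gamma_w(x)|>|t|\mu$. Consider the $H^\circ$-linear map
$r:\Phi\to H$ given by $r(\delta_j)=\gamma_{wj}(x)$. We have $|r|\leq\mu$ on $\Phi$, and
$|r|\leq|t|^k\mu$ on $\Psi$ by (\ref{functional}). So $|r(\xi)|\leq|t|\mu$ for each
$\xi$ satisfying (\ref{divisible2}).

Since $\delta_0-\sum_i\delta_{(i,0)}\in\Psi$ and $r(\delta_0)=\gamma_w(x)$, there is $i$
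such that $|r(\delta_{(i,0)})|>|t|\mu$. This forces $x\in U_i$. The bounded sequence
$a_n=\gamma_{w(i,n)}$ then satisfies
$$|a_n(x)-h_i(x)^na_0(x)|\leq|t|\mu<|a_0(x)|$$
for all $n$, which contradicts Lemma \ref{point}(1). Thus $\mu=0$.

If $A$ is an integral domain, Lemma \ref{point}(2) now gives $\Hom_A(M,A)=0$. In general,
suppose that there is a split monomorphism $\iota:M\to c_0(I,A)$. All its coordinates
vanish at $x$, so $\iota\cten_AH=0$, and hence $M\cten_AH=0$. But $x$ lies in some
$U_i$, so $M\cten_AH\cong c_0(\N,H)$. This shows that $M$ is not projective.
\end{proof}

\begin{proof}[The proof of Theorem \ref{main}]
Choose a formal model by (R3), and combine Lemma \ref{badexists} with Theorem \ref{bad}.
\end{proof}

\section{Coverings Along Which Descent Holds}\label{holds}

To see that Theorem \ref{main} is sharp, we follow the patching argument of Kiehl
\cite{Ki}, in the form given by Kedlaya and Liu \cite[Section 2.7]{KL}; compare
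\cite{Le} for the complex analytic theory. That argument approximates the entries of a
finite transition matrix. For an infinite matrix the approximation has to be uniform,
and this is possible when there is room to shrink the overlap.

\begin{notation}\label{cut}
Let $X=\M(A)$ be affinoid and $g\in A$. For $n\geq0$ we put
$$X_n^-=\{|g|\leq|t|^{-n}\},\qquad X_n^+=\{|g|\geq|t|^n\},\qquad X_n^0=X_n^-\cap X_n^+.$$
These are affinoid domains, $X=X_n^-\cup X_n^+$, and $g$ is invertible on $X_n^+$. Given
a free Banach $A$-module $F=c_0(I,A)$ and $a\in\{-,+,0\}$, we denote by $E_n^a$ the
(non-commutative) Banach algebra of endomorphisms of $F_{X_n^a}$. Restrictions are
omitted from the notation.
\end{notation}

\begin{lemma}\label{cartan}
Let $n\geq0$.
\begin{enumerate}
\item The image in $E_n^0$ of each $\alpha\in E_{n+1}^0$ is a limit of elements
$g^{-N}\beta$ with $N\geq0$ and $\beta\in\End_A(F)$.
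\item Let $\{a,b\}=\{-,+\}$. Each $\theta\in E_n^0$ sufficiently close to $1$ is a product
$\theta^a\theta^b$ of invertible elements $\theta^a\in E_n^a$ and $\theta^b\in E_n^b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The algebra of $X_{n+1}^0$ is a quotient of $A\langle Y,Y'\rangle$ via
$Y\mapsto t^{n+1}g$ and $Y'\mapsto t^{n+1}g^{-1}$. Lift the bounded family
$(\alpha(e_i))_{i\in I}$ to a bounded family in $c_0(I,A\langle Y,Y'\rangle)$. Its
coefficients define a bounded family $(\alpha_{pq})$ in $\End_A(F)$ such that
$$\alpha=\sum_{p,q\geq0}t^{p+q}(t^ng)^p(t^ng^{-1})^q\alpha_{pq}$$
on each $e_i$. The functions $t^ng$ and $t^ng^{-1}$ are power-bounded on $X_n^0$. So the
series converges in the norm of $E_n^0$, and its partial sums have the required form.

(2) By Lemma \ref{tate} and the open mapping theorem, there is $c\geq1$ such that each
$z\in E_n^0$ is a sum $z^a+z^b$, where $z^a\in E_n^a$, $z^b\in E_n^b$ and their images in
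$E_n^0$ have norm at most $c\|z\|$. If $\theta=1+z$ with $\|z\|\leq1/(2c^2)$, then
$(1-z^a)\theta(1-z^b)=1+z'$ with $\|z'\|\leq c^2\|z\|^2\leq\|z\|/2$. We repeat this step
with $1+z'$, and so on. The products of the left factors and of the right factors
converge to invertible elements $v^a\in E_n^a$ and $v^b\in E_n^b$ with $v^a\theta v^b=1$.
\end{proof}

\begin{lemma}\label{generate}
Let $n\geq0$, and let $\F$ be a sheaf of Banach modules on $X$ which is projective on
$X_{n+1}^-$ and on $X_{n+1}^+$. Then there are a free Banach $A$-module $G$ and morphisms
$\sigma:\underline G\to\F$ and $\tau:\F\to\underline G$ such that, on each of $X_n^-$ and
$X_n^+$, $\sigma$ is a split epimorphism and $\tau$ is a split monomorphism.
\end{lemma}

\begin{proof}
For a sufficiently large free module $F$, there are morphisms $p^\pm:\underline F\to\F$
and $\iota^\pm:\F\to\underline F$ on $X_{n+1}^\pm$ with $p^\pm\iota^\pm=1$. Let
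$\{a,b\}=\{-,+\}$ and $\alpha=\iota^bp^a\in E_{n+1}^0$. By Lemma \ref{cartan}, we can
choose $N$ and $\beta\in\End_A(F)$ such that $\eta=g^{-N}\beta-\alpha$ is so small in
$E_n^0$ that there is a factorization $1+\iota^ap^b\eta=\theta^a\theta^b$. On $X_n^0$ we
have $g^{-N}p^b\beta=p^a+p^b\eta=p^a\theta^a\theta^b$, that is,
$$g^Np^a\theta^a=p^b\beta(\theta^b)^{-1}.$$
If $a=+$, the two sides glue to a morphism $\sigma^+:\underline F\to\F$ on $X$. If $a=-$,
we first multiply both sides by $g^{-N}$, which is defined on $X_n^b=X_n^+$, and then
glue them to a morphism $\sigma^-$. In both cases $\sigma^a$ is a split epimorphism on
$X_n^a$. We take $G=F\oplus F$ and $\sigma=(\sigma^-,\sigma^+)$.

The morphism $\tau$ is constructed in the same way. We start from $\alpha=\iota^ap^b$,
factor $1+\eta\iota^bp^a=\theta^b\theta^a$, and obtain
$g^N\theta^a\iota^a=(\theta^b)^{-1}\beta\iota^b$ on $X_n^0$.
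\end{proof}

\begin{lemma}\label{twosets}
A sheaf of Banach modules $\F$ which is projective on $X_2^-$ and on $X_2^+$ is
projective on $X$.
\end{lemma}

\begin{proof}
Take $G$, $\sigma$ and $\tau$ from Lemma \ref{generate} for $n=1$. The sheaf
$\G=\ker\sigma$ is projective on $X_1^-$ and on $X_1^+$. So the same lemma for $n=0$
gives a free module $G'$ and a morphism $\sigma':\underline{G'}\to\G$ which is a split
epimorphism on $X_0^-$ and on $X_0^+$.

Let $s^\pm$ be sections of $\sigma$ on $X_0^\pm$. On $X_0^0$, their difference is a
morphism $\F\to\G$. Since $\tau$ and $\sigma'$ split there, we have
$s^--s^+=\sigma'\zeta\tau$ for a morphism $\zeta:\underline G\to\underline{G'}$ on
$X_0^0$. By Lemma \ref{tate}, $\zeta=\zeta^--\zeta^+$ with $\zeta^\pm$ defined on
$X_0^\pm$. The morphisms $s^\pm-\sigma'\zeta^\pm\tau$ glue to a section of $\sigma$ on
$X$. Thus $\F$ is the image of an idempotent endomorphism of $\underline G$, and so
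$\F\cong\underline P$ for a direct summand $P$ of $G$.
\end{proof}

\begin{proof}[The proof of Corollary \ref{criterion}]
Theorem \ref{main} gives (3) $\Rightarrow$ (1). If $M$ is acyclic, then $\underline M$ is
a sheaf of Banach modules with global sections $M$, so (2) $\Rightarrow$ (3).

Assume (1), and let $\F$ be projective on each $U_i$. The space $X$ is compact, and its
topology is induced by the functions $|f|$ with $f\in A$. By Lebesgue's covering lemma,
there are a finite set $S\subseteq A$ and $\epsilon>0$ such that a subset of $X$ lies in
some $U_i$ as soon as $\bigl||f(y')|-|f(y)|\bigr|<3\epsilon$ for all its points $y,y'$ and
all $f\in S$.

We write $X_2^\pm(g)$ to indicate the function used in Notation \ref{cut}. For each
$f\in S$ and each integer $q\geq1$ with $q\epsilon\leq\sup_X|f|$, choose $g\in A$ such
that
$$X_2^-(g)\subseteq\{|f|\leq(q+1)\epsilon\}\qquad\text{and}\qquad
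X_2^+(g)\subseteq\{|f|\geq q\epsilon\}.$$
One can take $g=t^\nu f^N$, where $(1+1/q)^N\geq|t|^{-5}$ and $\nu$ is a suitable
integer. Let $g_1,\dots,g_l$ be all these functions. If $|f(y')|-|f(y)|\geq3\epsilon$ for
some $f\in S$, then $|f(y)|<q\epsilon<(q+1)\epsilon<|f(y')|$ for some $q$. For the
corresponding $g$, neither $X_2^-(g)$ nor $X_2^+(g)$ contains both $y$ and $y'$.

So for each choice of signs, the affinoid domain
$X_2^\pm(g_1)\cap\dots\cap X_2^\pm(g_l)$ lies in some $U_i$, and $\F$ is projective on
it. By Lemma \ref{twosets} and descending induction on $j$, the sheaf $\F$ is projective
on all the domains $X_2^\pm(g_1)\cap\dots\cap X_2^\pm(g_j)$. The case $j=0$ is (2).
\end{proof}

\begin{proof}[The proof of Corollary \ref{dimzero}]
If $\dim A=0$, then $X$ is finite and discrete, and Corollary \ref{criterion} applies.
Assume that $\dim A>0$, and let $\fX=\Spf A_0$ be an affine admissible model of $X$. By
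(R1), $\fX_s$ has an irreducible component $Z$ of positive dimension. Choose $f\in A_0$
whose reduction takes the values $0$ and $1$ at two closed points of $Z$. Then $Z$ is bad
for the covering of $\fX$ by the two affine open subsets where $f$, respectively $f-1$,
is invertible. So Theorem \ref{bad} applies.
\end{proof}

\section{Extensions of the Ground Field}

It remains to prove Theorem \ref{field}. Recall that a valued field is \emph{spherically
complete} if each decreasing sequence of closed balls has a common point. It is classical
that a spherically complete Banach space over a field which is not spherically complete
has zero dual (see \cite[Chapter 4]{vR}). We need a version of this fact for maps which
are linear only up to a fixed error, and we adapt the usual argument of lifting balls.

\begin{lemma}\label{notrace}
Assume that $K$ is not spherically complete, and let $L$ be a spherically complete valued
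extension of $K$. Let $\beta>0$, $\mathfrak b=\{c\in K\mid|c|\leq\beta\}$, and let
$\mathfrak a\supseteq\mathfrak b$ be a bounded $K^\circ$-submodule of $K$. If there is a
surjective $K^\circ$-linear map $r:L^\circ\to\mathfrak a/\mathfrak b$, then
$\mathfrak a=\mathfrak b$.
\end{lemma}

\begin{proof}
Put $s=\sup\{|a|\mid a\in\mathfrak a\}$, and assume that $s>\beta$. Since $K$ is complete
but not spherically complete, its value group is dense. Moreover, there is a sequence
$(c_n)_{n\geq0}$ in $K$, with differences $d_n=c_{n+1}-c_n$, such that $|d_n|$ strictly
decreases to a positive limit and no $c\in K$ satisfies $|c-c_n|\leq|d_n|$ for all $n$.
After rescaling the sequence, omitting finitely many terms and translating it, we may
assume that $\beta<|d_n|<s$ for all $n$, and that $c_1=0$.

For $n\geq1$, choose $a_n\in\mathfrak a$ with $|a_n|>s|d_n|/|d_{n-1}|$, and
$y_n\in L^\circ$ with $r(y_n)=a_n+\mathfrak b$. The elements $\lambda_n=d_n/a_n$ satisfy
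$$|d_n|/s\leq|\lambda_n|<|d_{n-1}|/s,$$
so their absolute values decrease and are less than $1$. Put $x_1=0$ and
$x_{n+1}=x_n+\lambda_ny_n$. Then $r(x_n)=c_n+\mathfrak b$ for all $n\geq1$. The balls
$x_n+\lambda_nL^\circ$ form a decreasing sequence, so they have a common point
$y\in L^\circ$. Write $r(y)=c+\mathfrak b$. Then
$c-c_n\in\lambda_n\mathfrak a+\mathfrak b$, whence $|c-c_n|\leq|d_{n-1}|$. Therefore
$|c-c_{n-1}|\leq|d_{n-1}|$ for all $n\geq1$, a contradiction.
\end{proof}

\begin{proof}[The proof of Theorem \ref{field}]
Assume first that $K$ is spherically complete. By Ingleton's Hahn--Banach theorem
\cite[Chapter 4]{vR}, there is a bounded $K$-linear map $\lambda:L\to K$ with
$\lambda(1)=1$. Let $M$ be a Banach $A$-module such that $M\cten_KL$ is projective over
$A\cten_KL$, and let $p:F\to M$ be a surjection with $F$ free. Then $p\cten_KL$ has a
section $s$, and the composition
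$$M\longrightarrow M\cten_KL\stackrel{s}{\longrightarrow}F\cten_KL
\stackrel{1\otimes\lambda}{\longrightarrow}F$$
is a bounded $A$-linear section of $p$. So $M$ is projective.

Now assume that $K$ is not spherically complete and that $L$ is. We use Notation
\ref{data} with $A=K$, $B=L$, $A_0=K^\circ$, $B_0=L^\circ$ and $k=1$. We let
$(b_j)_{j\in J}$ list all the elements of $L^\circ$ without repetition, and let $R$ be
the set of all $K^\circ$-linear relations between them. By Lemma \ref{split},
$M\cten_KL\cong c_0(W',L)$, and $W'$ is not empty.

Let $(\gamma_w)$ be a bounded family in $K$ satisfying (\ref{functional}), and assume that
$\mu=\sup_w|\gamma_w|>0$. Put $\mathfrak b=\{c\in K\mid|c|\leq|t|\mu\}$. By
(\ref{functional}), for each word $w$ the map $L^\circ\to K/\mathfrak b$ given by
$b_j\mapsto\gamma_{wj}+\mathfrak b$ is $K^\circ$-linear. Its image is bounded, so the map
is zero by Lemma \ref{notrace}. Evaluating at $b_0=1$, we get $|\gamma_w|\leq|t|\mu$ for
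all $w$, which contradicts the definition of $\mu$. Hence $\Hom_K(M,K)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIP} F. Andreatta, A. Iovita, V. Pilloni, \emph{$p$-adic families of Siegel
modular cuspforms}, Ann. of Math. (2) \textbf{181} (2015), 623--697; arXiv:1212.3812.

\bibitem{Ber} V. G. Berkovich, \emph{Spectral Theory and Analytic Geometry over
Non-Archimedean Fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., Providence, 1990.

\bibitem{Ber2} V. G. Berkovich, \emph{Vanishing cycles for formal schemes}, Invent. Math.
\textbf{115} (1994), 539--571.

\bibitem{BGR} S. Bosch, U. G\"untzer, R. Remmert, \emph{Non-Archimedean Analysis},
Grundlehren Math. Wiss. 261, Springer, Berlin, 1984.

\bibitem{BL} S. Bosch, W. L\"utkebohmert, \emph{Formal and rigid geometry I. Rigid
spaces}, Math. Ann. \textbf{295} (1993), 291--317.

\bibitem{BP} G. Boxer, V. Pilloni, \emph{Higher Coleman theory}, arXiv:2110.10251.

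\bibitem{Buz} K. Buzzard, \emph{Eigenvarieties}, in: $L$-functions and Galois
Representations, London Math. Soc. Lecture Note Ser. 320, Cambridge Univ. Press, 2007,
59--120.

\bibitem{Col} R. F. Coleman, \emph{$p$-adic Banach spaces and families of modular forms},
Invent. Math. \textbf{127} (1997), 417--479.

\bibitem{Con} B. Conrad, \emph{Relative ampleness in rigid geometry}, Ann. Inst. Fourier
\textbf{56} (2006), 1049--1126.

\bibitem{DRW} H. Diao, G. Rosso, J.-F. Wu, \emph{Perfectoid overconvergent Siegel modular
forms and the overconvergent Eichler--Shimura morphism}, arXiv:2106.00094.

\bibitem{Di} D. Dine, \emph{Quasi-coherent sheaves in the geometry of adic spaces},
arXiv:2611.39413.

\bibitem{Dr} V. Drinfeld, \emph{Infinite-dimensional vector bundles in algebraic geometry:
an introduction}, in: The Unity of Mathematics, Progr. Math. 244, Birkh\"auser, Boston,
2006, 263--304.

\bibitem{ES} P. C. Eklof, S. Shelah, \emph{On the existence of precovers}, Illinois J.
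Math. \textbf{47} (2003), 173--188.

\bibitem{EGPT} S. Estrada, P. Guil Asensio, M. Prest, J. Trlifaj, \emph{Model category
structures arising from Drinfeld vector bundles}, arXiv preprint, June 2009.

\bibitem{KL} K. S. Kedlaya, R. Liu, \emph{Relative $p$-adic Hodge theory: foundations},
Ast\'erisque \textbf{371} (2015).

\bibitem{Ki} R. Kiehl, \emph{Theorem A und Theorem B in der nichtarchimedischen
Funktionentheorie}, Invent. Math. \textbf{2} (1967), 256--273.

\bibitem{Le} J. Leiterer, \emph{Banach coherent analytic Fr\'echet sheaves}, Math. Nachr.
\textbf{85} (1978), 91--109.

\bibitem{Ma} A. Mathew, \emph{Faithfully flat descent of almost perfect complexes in rigid
geometry}, J. Pure Appl. Algebra \textbf{226} (2022).

\bibitem{RG} M. Raynaud, L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e},
Invent. Math. \textbf{13} (1971), 1--89.

\bibitem{vR} A. C. M. van Rooij, \emph{Non-Archimedean Functional Analysis}, Marcel
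Dekker, New York, 1978.

\end{thebibliography}

\end{document}
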